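# A short proof of the Molchanov–Vainberg bound for planar Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Molchanov–Vainberg estimate for the number of non-positive eigenvalues of $-\Delta-V$ in $\mathbb R^2$. It uses spherical harmonics and the inequalities of Cauchy–Schwarz and Bessel. It yields a stronger bound with explicit constants, which also implies the lattice estimate and the Khuri–Martin–Wu inequality. The heat kernel bound behind the original proof is not needed, but we prove it separately in a few lines.

## 1. Results and previous work

Write $\langle x\rangle=2+|x|$. For measurable $V:\mathbb R^2\to[0,\infty)$, let $N(V)$ be the supremum of the dimensions of the subspaces $L\subset H^1(\mathbb R^2)$ such that

$$
\int|\nabla u|^2\,dx\le\int V|u|^2\,dx\qquad\text{for all }u\in L. \tag{1}
$$

The eigenfunctions of the form sum $-\Delta-V$ with eigenvalues $\le0$ span such a subspace. So $N(V)$ bounds the number of non-positive eigenvalues, counted with multiplicity.

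**Theorem A (Molchanov–Vainberg).** *Let $\sigma>0$, and let $\gamma:\mathbb R^2\to[1,\infty)$ be measurable. Then*

$$
N(V)\le 1+C(\sigma)\int_{\gamma V<\sigma}\frac{V\ln^2\langle x\rangle}{\ln(\sigma/V)}\,dx
+C(\sigma)\int_{\gamma V\ge\sigma}V\ln\frac{\langle x\rangle\gamma V}{\sigma}\,dx . \tag{2}
$$

The first integrand is $0$ where $V=0$. Points with $\gamma V=\sigma$ and $V<\sigma$ may be assigned to either integral.

The main theorem of [MV1] (Theorem 3.2 there) is the case $\gamma=\max(1,a|x|^2\ln|x|)$, $a>0$, with one necessary correction. The printed statement omits the factor $\langle x\rangle$ in the last logarithm, and is false without it (see §4.4). The argument in [MV1] actually gives (2). The authors' later version [MV2, Theorem 1.3] includes the factor: it is the case $\sigma=1$, $\gamma=\langle x\rangle^2$ of (2).

We deduce Theorem A from the following bound.

**Theorem B.** *For every integer $k\ge1$,*

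$$
N(V)\le k^2+\frac1\pi\int_{\mathbb R^2}V\,\ln\Big(1+\frac{(1+|x|^2)^2\,V}{4k^2-2}\Big)\,dx . \tag{3}
$$

### Previous proofs

* The proof in [MV1] adds a killing potential and applies Lieb's path-integral inequality [L]. It then needs a heat kernel bound of order $1/(t\ln^2t)$. That bound is obtained from low-energy resolvent expansions, contour integrals of Bessel functions, barriers and Duhamel's formula. In [MV2] it is taken instead from Li–Yau type estimates on weighted manifolds.

* Shargorodsky [Sh] proved a bound that is linear in the coupling constant, settling a conjecture of Khuri, Martin and Wu [KMW]. He applies Solomyak's $L\log L$ theorem [So] to the unit disc and, after inversion, to its exterior. A separate small-potential estimate reduces the additive constant from $2$ to $1$. Solomyak's theorem rests on Trudinger's inequality and a covering argument in Orlicz norms. Finer bounds, localized to annuli, are in [So, GN, Sh]; we do not reprove those.

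* Liu and Zhang [LZ] recently proved the $L\log L$ estimate on tori without coverings. Following [HKRV], they split an operator into finite-rank, bounded and Hilbert–Schmidt parts. To reach (2) from their theorem, one must still pass to the plane, obtain the additive constant $1$, and recover the gain $1/\ln(\sigma/V)$.

### What is new

The contribution is the explicit inequality (3), its direct proof, and the observation that it implies (2) by a *pointwise* comparison of integrands. The proof uses no earlier eigenvalue bound, Sobolev inequality, Orlicz norm, covering, resolvent or path integral. On the sphere, the constant $1$ and both integrands in (2) come from one elementary sum.

Several underlying ideas are known. Cutting frequencies at a level set by $V(x)$ goes back to Cwikel [C]; see also [HKRV, LZ]. Bessel's inequality for the low-frequency parts is used by Rumin [R] and Frank [F], and with the heat semigroup by Nguyen and Tran [NT]. Conformal invariance has long been used in this subject [GGM, Sh]. Here the cut is made by stopping the heat flow at a time depending on the point, so the energy identity alone controls the high frequencies.

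Sections 2 and 3 contain the whole proof. Section 4 contains complements on which it does not depend.

## 2. Proof of Theorem B

**Step 1: pass to the sphere.** Identify $\mathbb R^2\cup\{\infty\}$ with the unit sphere $S^2$ by stereographic projection. The area element is $d\omega=4(1+|x|^2)^{-2}dx$. Put

$$
W=\tfrac14(1+|x|^2)^2\,V,\qquad\text{so that}\qquad W\,d\omega=V\,dx .
$$

The Dirichlet integral is conformally invariant and $d\omega\le4\,dx$. By density of $C_c^\infty(\mathbb R^2)$, every $u\in H^1(\mathbb R^2)$ therefore belongs to $H^1(S^2)$, with the same Dirichlet integral.

The spherical harmonics $Y_{lm}$, $|m|\le l$, form an orthonormal basis of $L^2(S^2)$. They satisfy

$$
-\Delta_{S^2}Y_{lm}=\lambda_lY_{lm},\qquad \lambda_l=l(l+1),\qquad \sum_m|Y_{lm}(x)|^2=\frac{2l+1}{4\pi}.
$$

Exactly $k^2$ of them have degree $l<k$.

Let $L$ satisfy (1) and have dimension $k^2+n$, with $1\le n<\infty$. Then $L$ contains functions $u_1,\dots,u_n$ that are orthogonal to these $k^2$ harmonics and orthonormal for the Dirichlet integral. In other words,

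$$
u_j=\sum_{l\ge k}\sum_m c^j_{lm}\,\lambda_l^{-1/2}\,Y_{lm},
$$

where $c^1,\dots,c^n$ are orthonormal in $\ell^2$. By (1), $\int W|u_j|^2d\omega\ge1$.

**Step 2: run the heat flow until time $1/(2W(x))$.** For $t>0$ let

$$
u_j(t,x)=\sum_{l\ge k}\sum_m c^j_{lm}\,\lambda_l^{-1/2}e^{-t\lambda_l}\,Y_{lm}(x),
\qquad
g_j(x)=\int_0^\infty|\partial_tu_j(t,x)|^2\,dt .
$$

Parseval's identity gives

$$
\int g_j\,d\omega=\sum_{l,m}|c^j_{lm}|^2\int_0^\infty\lambda_le^{-2t\lambda_l}\,dt=\frac12 .
$$

The function $u_j(t,x)$ is smooth for $t>0$. By Cauchy–Schwarz, $|u_j(\varepsilon,x)-u_j(t,x)|^2\le t\,g_j(x)$ for $0<\varepsilon<t$. Let $\varepsilon\to0$ along a sequence for which $u_j(\varepsilon,\cdot)\to u_j$ almost everywhere. Then, for almost every $x$ and all $t>0$,

$$
|u_j(x)|^2\le2|u_j(t,x)|^2+2t\,g_j(x).
$$

Where $W(x)>0$, choose $t=\tau(x):=1/(2W(x))$. Multiplying by $W$ and integrating gives

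$$
1\le\int W|u_j|^2\,d\omega\le2\int_{W>0}W\,|u_j(\tau(x),x)|^2\,d\omega+\frac12 .
$$

Summing over $j$, we obtain

$$
n\le4\int_{W>0}W\sum_{j=1}^n|u_j(\tau(x),x)|^2\,d\omega . \tag{4}
$$

**Step 3: apply Bessel's inequality.** Fix $x$ with $W=W(x)>0$. Since the $c^j$ are orthonormal,

$$
\sum_{j=1}^n|u_j(\tau(x),x)|^2
\le\sum_{l\ge k}\sum_m\frac{e^{-\lambda_l/W}}{\lambda_l}|Y_{lm}(x)|^2
=\frac1{4\pi}\sum_{l\ge k}(2l+1)\frac{e^{-\lambda_l/W}}{\lambda_l}.
$$

The interval $[\,l^2-\frac12,\ (l+1)^2-\frac12\,]$ has length $2l+1$ and midpoint $\lambda_l$. The function $e^{-\lambda/W}/\lambda$ is convex for $\lambda>0$, and $e^{-s}\le1/(1+s)$ for $s\ge0$. Hence

$$
\sum_{l\ge k}(2l+1)\frac{e^{-\lambda_l/W}}{\lambda_l}
\le\int_{k^2-1/2}^\infty\frac{d\lambda}{\lambda(1+\lambda/W)}
=\ln\Big(1+\frac{W}{k^2-1/2}\Big).
$$

Thus (4) gives

$$
n\le\frac1\pi\int W\ln\Big(1+\frac W{k^2-1/2}\Big)\,d\omega ,
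$$

which is (3). ∎

## 3. Proof of Theorem A

Take $k=1$ in (3), and fix $x$ with $V(x)>0$. Put

$$
v=V/\sigma,\qquad A=4(1+\sigma)\langle x\rangle^4,\qquad b=\ln(1+A).
$$

Then $1\le b\le C(\sigma)\ln\langle x\rangle$, and the logarithm in (3) is at most $\ln(1+Av)$.

If $\gamma v\ge1$, then $1+Av\le(1+A)\gamma v$. Therefore

$$
\ln(1+Av)\le b+\ln(\gamma v)\le C(\sigma)\ln\big(\langle x\rangle\gamma v\big).
$$

This gives the second integrand of (2).

If $v<1$, which includes the case $\gamma v<1$, put $z=Av<A$. Since $\ln(1/z)\le1/z$ and $0<\ln(1+z)\le z$,

$$
\ln\frac1v\cdot\ln(1+Av)=\Big(\ln A+\ln\frac1z\Big)\ln(1+z)\le b^2+1\le C(\sigma)\ln^2\langle x\rangle. \tag{5}
$$

This gives the first integrand of (2). ∎

## 4. Complements

### 4.1. The heat kernel bound

The technical core of [MV1] is Theorem 3.1, proved in the appendix there. It is the case $x=y$, $t>\max(1,a|x|^2\ln|x|)$ of the following bound, with an unspecified constant.

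**Proposition.** *Let $q$ be the indicator function of the unit disc, and let $p(t,x,y)$ be the kernel of $e^{t(\Delta-q)}$. For all $x,y\in\mathbb R^2$ and $t>1$,*

$$
p(t,x,y)\le96\,\frac{\ln\langle x\rangle\,\ln\langle y\rangle}{t\ln^2t}.
$$

*Proof.* Let $h=2+|x|^2/2$ for $|x|\le1$, and $h=5/2+\ln|x|$ for $|x|\ge1$. Then $h\in C^{1,1}$, $2\le h\le4\ln\langle x\rangle$, and $\Delta h=2q\le qh$. Apply the maximum principle on discs with Dirichlet conditions and let the radius tend to infinity. This gives

$$
\int p(s,x,z)h(z)\,dz\le h(x),\qquad s>0 .
$$

Also $0\le p(s,\cdot,\cdot)\le1/(4\pi s)$, because $q\ge0$. Use this bound for $|z|\le t^{1/4}$, and the previous one for $|z|>t^{1/4}$, where $h(z)\ge\frac14\ln t$:

$$
m(x):=\int p(t/3,x,z)\,dz\le\frac3{4\sqrt t}+\frac{4h(x)}{\ln t}\le\frac{5h(x)}{\ln t}.
$$

Now split time into three equal parts, a standard device for killed processes. By symmetry of $p$,

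$$
p(t,x,y)=\iint p(\tfrac t3,x,z)\,p(\tfrac t3,z,w)\,p(\tfrac t3,w,y)\,dz\,dw
\le\frac{3\,m(x)m(y)}{4\pi t}\le\frac{6\,h(x)h(y)}{t\ln^2t}.\qquad∎
$$

### 4.2. The lattice

For $V:\mathbb Z^2\to[0,\infty)$, define $N_{\mathbb Z^2}(V)$ as in (1), using $\ell^2(\mathbb Z^2)$ and the form
$D(u)=\sum_n\sum_{i=1}^2|u(n+e_i)-u(n)|^2$ of the discrete Laplacian.

**Corollary 1.**

$$
N_{\mathbb Z^2}(V)\le1+\sum_{n\in\mathbb Z^2}\min\Big\{1,\ \frac2\pi V(n)\ln\big(1+4\langle n\rangle^4V(n)\big)\Big\}. \tag{6}
$$

*Proof.* We interpolate, as in Rozenblum and Solomyak's comparisons of lattice and continuous operators. Let $\phi$ be the continuous function equal to $1$ on $[-\frac14,\frac14]$, equal to $0$ outside $[-\frac34,\frac34]$, and linear in between. Its integer translates sum to $1$, and $\int\phi=1$. Put

$$
U(x)=\sum_nu(n)\,\phi(x_1-n_1)\,\phi(x_2-n_2).
$$

Then $U\in H^1(\mathbb R^2)$, and $U=u(n)$ on $Q_n=n+[-\frac14,\frac14]^2$. The ramps of $\phi$ have slope $\pm2$ and length $\frac12$, so Jensen's inequality gives $\int|\nabla U|^2\le2D(u)$.

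Let $\widetilde V=8V(n)$ on $Q_n$, and $\widetilde V=0$ elsewhere. Then $\int\widetilde V|U|^2=2\sum V|u|^2$, so $N_{\mathbb Z^2}(V)\le N(\widetilde V)$. Theorem B with $k=1$ now gives (6) with the second entry of each minimum. Finally, imposing $u(n)=0$ costs at most one dimension and allows us to replace $V(n)$ by $0$. ∎

The $n$-th term of (6) is at most $CV(n)\ln\langle n\rangle$, as one sees by treating $V(n)\le1$ and $V(n)>1$ separately. When $V(n)<\sigma$, it is also at most $C(\sigma)V(n)\ln^2\langle n\rangle/\ln(\sigma/V(n))$, by (5).

These are the lattice eigenvalue bounds of [MV1, Theorems 4.1 and 4.2]. The weight $\ln(\gamma/\sigma)$ printed in Theorem 4.2 is comparable to $\ln\langle n\rangle$ when $\sigma<1$. For $\sigma\ge1$ it is non-positive near the origin and should be replaced by $\ln\langle n\rangle$.

### 4.3. The Khuri–Martin–Wu inequality

Choosing $k$ suitably gives a bound linear in the coupling constant, which (2) is not. Let $V_*$ be the symmetric decreasing rearrangement of $V$.

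**Corollary 2.** *If $0<I:=\int V\,dx<\infty$, then*

$$
\begin{aligned}
N(V)&\le1+\frac32I+\frac1\pi\int V\ln\Big(1+\frac{(1+|x|^2)^2V}{I}\Big)dx\\
&\le1+\frac32I+\frac2\pi\int V\ln(1+|x|^2)\,dx+\frac1\pi\int V_*\ln\Big(1+\frac1{\pi|x|^2}\Big)dx .
\end{aligned}
$$

*Proof.* Take $k=\lfloor\sqrt{1+3I/2}\rfloor$. Then $k^2\le1+\frac32I$ and $\frac32I<k^2+2k\le\frac32(4k^2-2)$. So (3) gives the first line.

The logarithm in that line is at most $2\ln(1+|x|^2)+\ln(1+V/I)$. The second line follows from $\int V\ln(1+V/I)=\int V_*\ln(1+V_*/I)$ and $\pi|x|^2V_*(x)\le I$. This rearrangement step is taken from [MV2, Sh]. ∎

This recovers the inequality conjectured in [KMW] and proved in [Sh], with explicit constants. We do not claim that they are optimal.

### 4.4. The factor $\langle x\rangle$ in (2) cannot be omitted

Let $\gamma=\max(1,a|x|^2\ln|x|)$, $s=\ln|x|$ and $M=6a/\sigma$. Let $T$ run over the powers of $4$ that are so large that $T\ge M$ and $\gamma=a|x|^2s$ for $s\ge T$. Put $V=2\sigma/\gamma$ on the annuli $E_T=\{2T\le s\le2T+M\}$, and $V=0$ elsewhere. Then

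$$
\int_{E_T}V\,dx=\frac{4\pi\sigma}a\int_{2T}^{2T+M}\frac{ds}s\in\Big[\frac{8\pi}T,\frac{12\pi}T\Big].
$$

Let $u_T$ be the continuous radial function equal to $1$ for $2T\le s\le3T$, equal to $0$ for $s\notin(T,4T)$, and linear in $s$ in between. Then

$$
\int|\nabla u_T|^2\,dx=\frac{4\pi}T<\int V|u_T|^2\,dx .
$$

The functions $u_T$ live on disjoint open annuli, and $V$ is bounded and tends to $0$ at infinity. Hence $-\Delta-V$ has infinitely many negative eigenvalues. Without the factor $\langle x\rangle$, however, the right side of (2) would be $1+C(\sigma)\ln2\int V\,dx<\infty$.
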